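\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eb}{\overline{\epsilon}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lorentzian harmonic map flow]
{A short proof of global existence for the Lorentzian harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Han, Jost, Liu and Zhao introduced a parabolic-elliptic flow for maps $(u,v)$
from a surface with boundary into a Lorentzian warped product $N\times\R$. They
proved global existence and subconvergence under an energy bound on the data or
a convexity condition on $N$. We give a short proof of their theorem. The
function $v$ cannot concentrate energy, whatever $u$ does, so a single rescaling
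at points of large gradient produces a harmonic sphere in $N$. No small energy
regularity theorem for the flow is needed. We also recover the description of
the singular set.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,h)$ be a compact connected Riemannian surface with smooth nonempty
boundary, and let $(N,g_N)$ be a closed connected Riemannian manifold,
isometrically embedded in $\R^K$. The energy of a map or function $u$ on
$\Omega\subset M$ is
$$
E(u;\Omega)=\frac12\int_\Omega|\nabla u|^2,
$$
and $E(u)$ denotes the energy on the whole domain. Harmonic maps into $N$ are
the critical points of $E$. They solve $\Delta u+A(u)(\nabla u,\nabla u)=0$,
where $A$ is the second fundamental form of $N$, with the sign that makes the
left side the tangential part of $\Delta u$.

Let $\beta\in C^\infty(N)$ satisfy $0<\lambda\le\beta\le\Lambda$, and give
$N\times\R$ the Lorentzian metric $g_N-\beta\,d\theta^2$. A map
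$(u,v):M\to N\times\R$ is called harmonic if it is a critical point of
$$
\frac12\int_M\left\{|\nabla u|^2-\beta(u)|\nabla v|^2\right\}.
$$

For Riemannian targets of non-positive curvature, Eells-Sampson \cite{ES} and
Hamilton \cite{Ham} used the heat flow to find harmonic maps in a prescribed
homotopy class. For general targets the flow from a surface can blow up
\cite{CDY}. Struwe \cite{St} and, for the Dirichlet problem, Chang \cite{Chang}
showed that it does so only by forming harmonic spheres. In the Lorentzian case
the functional is unbounded from below. Greco \cite{Greco} treated maps from the
disk into $\mathbb S^2\times\R$ variationally, and Han-Jost-Liu-Zhao \cite{HJLZ}
introduced the system
\begin{equation}\label{flow}
\begin{cases}
\partial_tu=\Delta u+A(u)(\nabla u,\nabla u)
   +\frac12|\nabla v|^2\,(\nabla^N\beta)(u),\\
\dv(\beta(u)\nabla v)=0
\end{cases}
\end{equation}
on $M\times[0,T)$, with the data
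\begin{equation}\label{data}
u(\cdot,0)=\phi,\qquad (u,v)=(\phi,\psi)\ \text{ on }\partial M\times[0,T).
\end{equation}
Here $\phi\in C^{2+\alpha}(M,N)$, $\psi\in C^{2+\alpha}(\partial M)$ and
$0<\alpha<1$. Han-Liu-Zhao \cite{HLZ} built global weak solutions on the
estimates of \cite{HJLZ}. Our aim is a simpler proof of the global existence
theorem of \cite{HJLZ}, which is Theorem \ref{thm:main} below.

\medskip

We extend $\psi$ harmonically to $M$ and put
\begin{align*}
E_0&=E(\phi)+(\Lambda-\lambda)E(\psi),\\
\eb_1&=\inf\{E(w)\mid w\in W^{1,2}(M,N),\ w|_{\partial M}=\phi\},\\
\eb_2&=\inf\{E(\omega)\mid \omega:\mathbb S^2\to N
        \text{ harmonic and nonconstant}\},
\end{align*}
with $\inf\emptyset=\infty$. Fix $p>4/(1-\alpha)$. A \emph{solution on $[0,T)$}
is a pair satisfying \eqref{flow} and \eqref{data} in which $u$ is $N$-valued,
$u\in W^{2,1}_p(M\times(0,s))$ for all $s<T$, and $v(t)\in W^{2,p}(M)$ for all
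$t$. Its \emph{singular set} is
$$
S=\{x\in M\mid \nabla u\text{ is unbounded on }B_r(x)\times[0,T)
\text{ for all }r>0\}.
$$
Since $M$ is compact, $S$ is empty exactly when $\nabla u$ is bounded. We begin
with local existence.

\begin{theorem}\label{thm:local}
The problem \eqref{flow}, \eqref{data} has a unique maximal solution, defined on
$[0,T)$ with $0<T\le\infty$. If $S=\emptyset$, then $T=\infty$. For all $s<T$,
$$
u,\nabla u,v,\nabla v\in C^{\alpha,\alpha/2}(M\times[0,s]),\qquad
v\in L^\infty([0,s];C^{2+\alpha}(M)),
$$
and $u$ is of class $C^{2+\alpha,1+\alpha/2}$ on $M\times[0,s]$ away from the
corner $\partial M\times\{0\}$. It is of this class up to the corner if and only
if
\begin{equation}\label{compat}
\Delta\phi+A(\phi)(\nabla\phi,\nabla\phi)
+\tfrac12|\nabla v(0)|^2(\nabla^N\beta)(\phi)=0\quad\text{on }\partial M.
\end{equation}
\end{theorem}

Each singular point carries a harmonic sphere, whether $T$ is finite or not.

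\begin{theorem}\label{thm:bubble}
Let $x_0\in S$. There are $t_i\nearrow T$, $x_i\to x_0$ and $r_i\to0$ with
$\dist(x_i,\partial M)/r_i\to\infty$ such that, in local coordinates,
$$
u(x_i+r_ix,t_i)\to\omega(x)\quad\text{in }C^1_{loc}(\R^2),
$$
where $\omega$ extends to a nonconstant harmonic map $\mathbb S^2\to N$.
Moreover,
\begin{equation}\label{concentration}
\liminf_{i\to\infty}E(u(t_i);B_r(x_0))\ge E(\omega)\ge\eb_2
\quad\text{for all }r>0.
\end{equation}
\end{theorem}

The main theorem follows by excluding this sphere.

\begin{theorem}\label{thm:main}
Assume that
\begin{itemize}
\item[(a)] $E_0\le\eb_1+\eb_2$, or
\item[(b)] the universal cover $\widetilde N$ carries a $C^2$ function $\rho$
with $\nabla^2\rho>0$.
\end{itemize}
Then the solution in Theorem \ref{thm:local} has $T=\infty$, and
$v\in L^\infty([0,\infty);C^{2+\alpha}(M))$. Along some sequence $t_i\to\infty$
it converges in $C^2(M)$ to a harmonic map $(u_\infty,v_\infty):M\to N\times\R$
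with boundary values $(\phi,\psi)$. The map $u_\infty$ is homotopic to $\phi$
relative to $\partial M$.
\end{theorem}

Case (a) is \cite[Theorem 1.3]{HJLZ}. Since the harmonic extension has least
energy, (a) follows from the same inequality for any other extension of $\psi$.
Case (b) is \cite[Theorem 1.4]{HJLZ}, without the sign and growth conditions
imposed there on $\rho$. It includes targets of non-positive curvature
\cite[Theorem 1.5]{HJLZ}, for which $\rho$ is the squared distance from a point.

By \eqref{concentration} and the definition of $S$, for any
$0<\epsilon_1<\eb_2$ we have
$$
S=\{x\in M\mid\limsup_{t\to T}E(u(t);B_r(x))>\epsilon_1\text{ for all }r>0\}.
$$
This is how singularities are described in \cite{HJLZ}. For completeness we also
prove the finiteness assertion of \cite[Theorem 1.1]{HJLZ}, although Theorem
\ref{thm:main} does not depend on it.

\begin{theorem}\label{thm:finite}
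If $T<\infty$, then $S$ has at most $E_0/\eb_2$ points.
\end{theorem}

The regularity in Theorem \ref{thm:local} is worded differently from \cite{HJLZ}
in two places. There, regularity up to the corner is stated without
\eqref{compat}. This condition cannot be omitted, because $\partial_tu=0$ on
$\partial M$. Also, when $T$ is a singular time, we assert the $C^{2+\alpha}$
bound for $v$ only on compact subintervals of $[0,T)$. In Theorem \ref{thm:main}
the bound is uniform in time.

\medskip

Let us compare the two proofs. In \cite{HJLZ} the flow is rescaled where a fixed
amount of energy concentrates. This requires a small energy regularity theorem
for the coupled system, and a local energy inequality which rests on a uniform
$L^4$ bound for $\nabla v$. The limit is a Lorentzian harmonic map, and its
singularity at infinity is removed by the regularity theory of \cite{Zhu}. Our
proof of Theorem \ref{thm:main} uses none of these four ingredients. We rescale
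by the size of $\nabla u$, so that compactness comes from linear estimates. One
integration by parts gives $E(v;B_r)\le C/|\log r|$ independently of $u$. Hence
$v$ disappears under rescaling, and the limit is an ordinary harmonic map.

The individual devices are classical. The energy inequality is that of
\cite{HJLZ}. We derive it from the minimizing property of $v$, following the
point of view of Hardt-Kinderlehrer-Lin \cite{HKL} described in
\cite[Section 6]{HJLZ}. The choice of blow-up points is due to Schoen
\cite{Schoen}, and it also occurs inside the regularity lemma of \cite{HJLZ}.
Boundary bubbles are excluded by Lemaire's argument \cite{Lem}. The energy count
in case (a) follows \cite{Chang,HJLZ}, and the use of convexity in case (b)
follows Gordon \cite{Gordon}.

Section 2 contains the a priori estimates. Theorems \ref{thm:local},
\ref{thm:bubble} and \ref{thm:main} are proved in Sections 3, 4 and 5. Section 6
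is a supplement which proves Theorem \ref{thm:finite}.

\medskip

\noindent\textbf{Notation and standard facts.}
$B_r(x)$ is a metric ball in $M$, which may meet $\partial M$. We use the
following linear theory; see \cite[Chapters 6 and 9]{GT} and
\cite[Lemma II.3.3 and Chapter IV, \S\S5, 9, 10]{LSU}. Let $g\in L^p$ and
$\chi\in C^{2+\alpha}(M)$.

\begin{itemize}
\item[(E)] For a bounded vector field $b$, the problem
$\Delta w+b\cdot\nabla w=g$, $w|_{\partial M}=\chi$, has a unique solution in
$W^{2,p}(M)\subset C^{1+\alpha}(M)$, and
$$\|w\|_{W^{2,p}}\le C(\|g\|_{L^p}+\|w\|_{L^p}+\|\chi\|_{C^2}).$$
Here $C$ depends on $b$ only through $\|b\|_{L^\infty}$. If $b,g\in C^\alpha$,
then $w\in C^{2+\alpha}$, with the Schauder estimate.

\item[(P)] The problem $\partial_tw-\Delta w=g$ on $M\times(0,1)$, with $w=\chi$
on the parabolic boundary, has a unique solution in $W^{2,1}_p$, and
$$\|w\|_{W^{2,1}_p}\le C(\|g\|_{L^p}+\|\chi\|_{C^2}).$$
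The map $w\mapsto(w,\nabla w)$ is compact from $W^{2,1}_p$ to
$C^{\alpha,\alpha/2}$. If $g\in C^{\alpha,\alpha/2}$, then
$w\in C^{2+\alpha,1+\alpha/2}$, with the Schauder estimate, away from the
corner. This holds up to the corner if $\Delta\chi+g(\cdot,0)=0$ on
$\partial M$.
\end{itemize}
These estimates have local versions, in the interior and at the boundary, with
the norm of $w$ on a larger set added on the right. Their constants are uniform
along a smoothly convergent sequence of metrics. We also use two facts about
harmonic maps into the Riemannian manifold $N$.
\begin{itemize}
\item[(H1)] A smooth harmonic map $\R^2\to N$ of finite energy extends to a
smooth harmonic map $\mathbb S^2\to N$, and $\eb_2>0$
\cite[Theorems 3.6 and 3.3]{SU}.
\item[(H2)] A smooth harmonic map $\R^2\to N$ which is constant on a nonempty
open set is constant \cite{Sampson}.
\end{itemize}

\section{A priori estimates}

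Let $\Pi\in C_0^\infty(\R^K,\R^K)$ agree with the nearest point projection on a
tubular neighborhood $U$ of $N$. After shrinking $U$, we can extend $\beta$
smoothly to $\R^K$ so that $\lambda\le\beta\le\Lambda$ everywhere and
$\beta=\beta\circ\Pi$ on $U$. For $u\in C^1(M,\R^K)$ put
$$
L_uw=\beta(u)^{-1}\dv(\beta(u)\nabla w)
=\Delta w+\nabla(\log\beta(u))\cdot\nabla w,
$$
and let $V(u)$ be the solution of $L_uv=0$, $v|_{\partial M}=\psi$. Along the
flow, $v(t)=V(u(t))$.

\begin{lemma}\label{lem:V}
The map $V:C^1(M,\R^K)\to W^{2,p}(M)$ is bounded and Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
Let $w\in W^{2,p}(M)$ vanish on $\partial M$. Integrating $\beta(u)wL_uw$ by
parts and using the Sobolev and Poincar\'e inequalities, we get
$\|w\|_{L^p}\le C\|\nabla w\|_{L^2}\le C\|L_uw\|_{L^2}$. By (E),
$$
\|w\|_{W^{2,p}}\le C\|L_uw\|_{L^p},
$$
uniformly for $u$ in a bounded set. Apply this to $w=V(u)-\psi$, and then to
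$w=V(u_1)-V(u_2)$, for which $L_{u_1}w=(L_{u_2}-L_{u_1})V(u_2)$.
\end{proof}

The next lemma is what removes $v$ from the blow-up analysis.

\begin{lemma}\label{lem:capacity}
Let $v=V(u)$. Then $|v|\le\max|\psi|$, and
$$
E(v;B_r(x))\le\frac{C}{|\log r|}\qquad\text{for }x\in M,\ 0<r<\tfrac12,
$$
where $C$ does not depend on $u$.
\end{lemma}

\begin{proof}
The first claim is the maximum principle. For any Lipschitz function $\eta$ on
$M$, the function $\eta^2(v-\psi)$ vanishes on $\partial M$. Testing the
equation with it gives
$$
\int_M\beta(u)\eta^2|\nabla v|^2
=\int_M\beta(u)\,\eta\nabla v\cdot\big(\eta\nabla\psi-2(v-\psi)\nabla\eta\big).
$$
By the Cauchy-Schwarz inequality,
$\int_M\eta^2|\nabla v|^2\le C\int_M(\eta^2+|\nabla\eta|^2)$. Take $\eta=1$ on
$B_r(x)$, $\eta=0$ outside $B_{\sqrt r}(x)$, and $\eta$ affine in
$\log\dist(\cdot,x)$ in between. The right side is then at most $C/|\log r|$.
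\end{proof}

A bound for $\nabla u$ controls all the other norms.

\begin{lemma}\label{lem:reg}
Let $(u,v)$ be a solution on $[0,T)$, $T\le\infty$, with $\nabla u$ bounded.
Then $u,\nabla u,v,\nabla v$ are bounded in
$C^{\alpha,\alpha/2}(M\times[0,T))$, and $v(t)$ is bounded in $C^{2+\alpha}(M)$.
Moreover, $u$ is bounded in $C^{2+\alpha,1+\alpha/2}$ outside any neighborhood
of the corner, and on all of $M\times[0,T)$ if \eqref{compat} holds.
\end{lemma}

\begin{proof}
Lemma \ref{lem:V} bounds $\nabla v$, and hence $\partial_tu-\Delta u$. By (P) on
time intervals of length at most one, $u$ and $\nabla u$ are bounded in
$C^{\alpha,\alpha/2}$. So the coefficients of $L_{u(t)}$ are bounded in
$C^\alpha$, and (E) bounds $v(t)$ in $C^{2+\alpha}$. By Lemma \ref{lem:V} again,
$$
\|v(t)-v(s)\|_{C^1}\le C\|u(t)-u(s)\|_{C^1}\le C|t-s|^{\alpha/2}.
$$
Thus $v$, $\nabla v$ and $\partial_tu-\Delta u$ are bounded in
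$C^{\alpha,\alpha/2}$. The Schauder estimate in (P) gives the last assertion.
\end{proof}

For any solution on $[0,T)$ and any $s<T$, the gradient $\nabla u$ is bounded on
$M\times[0,s]$ by the embedding in (P). So Lemma \ref{lem:reg} applies on
$[0,s)$, and the solution is classical for $t>0$.

\begin{lemma}\label{lem:energy}
Every solution on $[0,T)$ satisfies
$$
E(u(t))+\int_0^t\!\!\int_M|\partial_tu|^2\le E_0\qquad\text{for }0\le t<T.
$$
\end{lemma}

\begin{proof}
Put $f=\frac12|\nabla v|^2(\nabla^N\beta)(u)$. Since $\partial_tu$ is tangent to
$N$ and vanishes on $\partial M$, for $\eta\in C^\infty(M)$ and $t>0$ we have
\begin{equation}\label{dE}
\frac{d}{dt}\,\frac12\int_M\eta|\nabla u|^2
=\int_M\big(\eta f-\eta\,\partial_tu-\nabla\eta\cdot\nabla u\big)
\cdot\partial_tu.
\end{equation}
(Integrate by parts in the difference quotient; then $\nabla\partial_tu$ is not
needed.)

Let $\sigma=\beta(u)$ and $D(t)=\frac12\int_M\sigma(t)|\nabla v(t)|^2$. Among
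functions $w$ with boundary values $\psi$, the function $v(t)$ minimizes
$\int_M\sigma(t)|\nabla w|^2$, and $\psi$ minimizes $E(w)$. Therefore
\begin{equation}\label{D}
\lambda E(\psi)\le\lambda E(v(t))\le D(t)\le\Lambda E(\psi)
\end{equation}
and
$$
\int_M(\sigma(t)-\sigma(s))|\nabla v(t)|^2\le2\big(D(t)-D(s)\big)
\le\int_M(\sigma(t)-\sigma(s))|\nabla v(s)|^2.
$$
Dividing by $t-s$ and letting $s\to t$ gives $D'=\int_Mf\cdot\partial_tu$. By
\eqref{dE} with $\eta=1$, we get $(E(u)-D)'=-\int_M|\partial_tu|^2$. Integrate
in time and use \eqref{D}.
\end{proof}

\section{Existence for short time}

By Lemma \ref{lem:V}, the system is a semilinear heat equation for $u$ alone,
and the usual contraction argument applies.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}}]
Write $D\beta$ for the Euclidean gradient of $\beta$, and set
$$
F(u)=-D^2\Pi(u)(\nabla u,\nabla u)+\tfrac12|\nabla V(u)|^2D\beta(u).
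$$
For $N$-valued maps, \eqref{flow} says that $\partial_tu-\Delta u=F(u)$ and
$v=V(u)$. By Lemma \ref{lem:V}, $F:C^1(M,\R^K)\to C^0(M,\R^K)$ is bounded and
Lipschitz on bounded sets.

Let $0<\tau\le1$. For bounded $g$ on $M\times(0,\tau)$, let $Gg$ solve
$\partial_tw-\Delta w=g$ with zero initial and boundary values. Extending $g$ by
zero to $M\times(0,1)$ and using (P), we get
\begin{equation}\label{small}
\sup_{0\le t\le\tau}\|Gg(t)\|_{C^1}\le C\tau^{1/p}\|g\|_{L^\infty}.
\end{equation}
For small $\tau$, the map $u\mapsto\phi+G(\Delta\phi+F(u))$ is therefore a
contraction of the closed unit ball about $\phi$ in $C([0,\tau];C^1(M,\R^K))$,
and its fixed point $u\in W^{2,1}_p$ takes values in $U$. The time $\tau$
depends on $\phi$ only through a bound for $\|\phi\|_{C^2}$.

To see that $u$ takes values in $N$, put $n=u-\Pi(u)$. Then
$$
\partial_tn-\Delta n=-D\Pi(u)F(u)+\tfrac12|\nabla V(u)|^2D\beta(u).
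$$
Both terms on the right are orthogonal to $n$. Indeed, the first is tangent to
$N$ at $\Pi(u)$, and $\beta$ is constant on the normal segments in $U$. Since
$n=0$ on the parabolic boundary, $\frac{d}{dt}\int_M|n|^2\le0$ and $n\equiv0$.

Uniqueness follows by applying \eqref{small} to the difference of two solutions,
starting from the last time up to which they agree. Hence there is a unique
maximal solution. Its regularity is given by Lemma \ref{lem:reg}, and
\eqref{compat} is necessary for regularity at the corner because
$\partial_tu=0$ on $\partial M$.

Finally, suppose that $S=\emptyset$ and $T<\infty$. Lemma \ref{lem:reg} bounds
$\|u(t)\|_{C^2}$ for $T/2\le t<T$. Restarting at such a time $t$ continues the
solution for a time independent of $t$, which contradicts maximality.
\end{proof}

\section{Blow-up at a singularity}

In this section we carry out the only rescaling argument of the paper.

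\begin{proof}[\textbf{Proof of Theorem \ref{thm:bubble}}]
We pass to subsequences without comment. Choose coordinates centered at $x_0$
with $h_{ab}(0)=\delta_{ab}$. If $x_0\in\partial M$, choose them so that $M$ is
locally $\{x^2\ge0\}$.

\medskip
\noindent\textbf{Step 1:} We choose the scales. Since $x_0\in S$, for each large
$i$ there is $s_i<T$ such that
$$
\max_{|x|\le1/i,\ 0\le t\le s_i}\Big(\frac1i-|x|\Big)|\nabla u|(x,t)\ge i.
$$
Let the maximum be attained at $(x_i,t_i)$, and put $d_i=1/i-|x_i|$ and
$r_i=1/|\nabla u|(x_i,t_i)$. Then $d_i\ge ir_i$. So $r_i\to0$, which forces
$t_i\to T$. Where $|x-x_i|\le d_i/2$, the weight $1/i-|x|$ is at least $d_i/2$.
Hence
\begin{equation}\label{pick}
|\nabla u|(x,t)\le2/r_i\qquad\text{for }|x-x_i|\le ir_i/2,\quad0\le t\le t_i.
\end{equation}

If $\dist(x_i,\partial M)/r_i\to\infty$, let $y_i=x_i$ and $\Omega=\R^2$.
Otherwise we may assume that this ratio is bounded, and we let $y_i=(x_i^1,0)$
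and $\Omega=\{x^2\ge0\}$. In both cases $\xi_i=(x_i-y_i)/r_i$ converges to some
$\xi\in\Omega$. Define
$$
(u_i,v_i)(x,t)=(u,v)(y_i+r_ix,\,t_i+r_i^2t).
$$
On any compact subset of $\Omega\times[-2,0]$, for large $i$, these maps solve
\eqref{flow} for the metrics $h_{ab}(y_i+r_ix)$, which converge smoothly to
$\delta_{ab}$. There $|\nabla u_i|\le2$ by \eqref{pick}, and
$|\nabla u_i|(\xi_i,0)=1$. In the half-plane case, the boundary data
$(\phi,\psi)(y_i+r_ix)$ converge in $C^2_{loc}$ to constants.

\medskip
\noindent\textbf{Step 2:} We show that $\nabla v_i\to0$ locally uniformly on
$\Omega\times[-2,0]$. The functions $v_i(t)$ are uniformly bounded, and they
solve $L_{u_i(t)}v_i(t)=0$ with locally uniformly bounded coefficients. By the
local form of (E), they are bounded in $C^{1+\alpha}_{loc}(\Omega)$, uniformly
in $i$ and $t$. By Lemma \ref{lem:capacity} and the scale invariance of the
energy, $\nabla v_i(t)\to0$ in $L^2_{loc}(\Omega)$, uniformly in $t$. The claim
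follows from the Arzel\`a-Ascoli theorem.

\medskip
\noindent\textbf{Step 3:} We pass to the limit. By Steps 1 and 2,
$\partial_tu_i-\Delta u_i$ is locally uniformly bounded. By the local form of
(P), the maps $u_i$ converge to a map $\omega$ weakly in $W^{2,1}_p$ on compact
subsets of $\Omega\times[-1,0]$, and $u_i$, $\nabla u_i$ converge uniformly on
these sets. On each such set $Q$, Lemma \ref{lem:energy} gives
$$
\iint_Q|\partial_tu_i|^2\le\int_{t_i-r_i^2}^T\int_M|\partial_tu|^2\to0.
$$
So $\omega$ does not depend on $t$, and by Step 2 it solves
$\Delta\omega+A(\omega)(\nabla\omega,\nabla\omega)=0$. It is constant on
$\partial\Omega$, and it is smooth on $\Omega$ by Schauder theory. It is
nonconstant because $|\nabla\omega|(\xi)=1$. By Fatou's lemma and Lemma
\ref{lem:energy},
$$
E(\omega)\le\liminf_{i\to\infty}E(u(t_i);B_r(x_0))\le E_0
\qquad\text{for all }r>0.
$$

\medskip
\noindent\textbf{Step 4:} We exclude the half-plane. In that case the Hopf
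differential
$$
\Phi=|\partial_1\omega|^2-|\partial_2\omega|^2
-2\sqrt{-1}\,\partial_1\omega\cdot\partial_2\omega
$$
is holomorphic and integrable. On $\partial\Omega$, where $\partial_1\omega=0$,
it takes the real values $-|\partial_2\omega|^2$. By reflection it extends to an
integrable entire function, so $\Phi\equiv0$. Hence $\nabla\omega=0$ on
$\partial\Omega$. Extend $\omega$ to the lower half-plane by its constant
boundary value. The extension is a harmonic map in $W^{2,p}_{loc}(\R^2)$, hence
smooth. By (H2) it is constant, a contradiction.

Thus $\Omega=\R^2$ and $y_i=x_i$, and (H1) completes the proof.
\end{proof}

\section{Existence for all time and convergence}

We now deduce the main theorem.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
First, (b) implies (a). Indeed, a harmonic map $\mathbb S^2\to N$ lifts to a
harmonic map $\widetilde\omega:\mathbb S^2\to\widetilde N$, and
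$$
0=\int_{\mathbb S^2}\Delta(\rho\circ\widetilde\omega)
=\int_{\mathbb S^2}\nabla^2\rho(\nabla\widetilde\omega,\nabla\widetilde\omega).
$$
So $\widetilde\omega$ is constant, and $\eb_2=\infty$.

Assume (a), and suppose that there is a point $x_0\in S$. Take $t_i$ from
Theorem \ref{thm:bubble}; in particular $\eb_2<\infty$. By Lemma
\ref{lem:energy}, a subsequence of $u(t_i)$ converges weakly in $W^{1,2}$ to a
map $u_*\in W^{1,2}(M,N)$ with boundary values $\phi$. Lemma \ref{lem:energy},
lower semicontinuity and \eqref{concentration} give, for all $r>0$,
$$
E_0-\int_0^T\!\!\int_M|\partial_tu|^2\ \ge\ \liminf_{i\to\infty}E(u(t_i))
\ \ge\ E(u_*;M\setminus B_r(x_0))+\eb_2.
$$
As $r\to0$, the right side tends to $E(u_*)+\eb_2\ge\eb_1+\eb_2\ge E_0$. Hence
$\partial_tu\equiv0$ and $u(t)\equiv\phi$, which contradicts $x_0\in S$.

So $S=\emptyset$. Then $T=\infty$ by Theorem \ref{thm:local}, and the bounds of
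Lemma \ref{lem:reg} hold on $[0,\infty)$. By Lemma \ref{lem:energy}, there are
$t_i\to\infty$ with $\|\partial_tu(t_i)\|_{L^2}\to0$. The pairs
$(u(t_i),v(t_i))$ are bounded in $C^{2+\alpha}(M)$, so a subsequence converges
in $C^2(M)$. The limit $(u_\infty,v_\infty)$ has boundary values $(\phi,\psi)$
and solves \eqref{flow} with $\partial_tu=0$; that is, it is harmonic. The flow
joins $\phi$ to $u(t_i)$. For large $i$, the maps $\Pi((1-s)u(t_i)+su_\infty)$,
$0\le s\le1$, join $u(t_i)$ to $u_\infty$. Both homotopies fix the boundary
values.
\end{proof}

\section{Counting the singularities}

Theorem \ref{thm:finite} does require a uniform $L^4$ bound for $\nabla v$. In
\cite[Lemma 2.4]{HJLZ} this is deduced from Meyers' theorem \cite{Meyers}. With
constants depending only on the ellipticity, however, that theorem covers only a
range of exponents around $2$, which need not contain $4$. We give a direct
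proof that uses the energy bound for $u$.

The idea is to bound the logarithm of the gradient in $W^{1,2}$. It is suggested
by the similarity principle with $L^2$ coefficients \cite{BBC}. The tool is a
weighted form of Reilly's formula \cite{Reilly}; see \cite{CM} for related
weighted identities.

\begin{lemma}\label{lem:L4}
Every solution on $[0,T)$ satisfies $\sup_{t<T}\|\nabla v(t)\|_{L^4}<\infty$.
\end{lemma}

\begin{proof}
For $w\in C^{2+\alpha}(M)$ vanishing on $\partial M$, put $H=\nabla^2w$,
$s=|\nabla w|^2$ and $\ell=\log(1+s)$. We claim that
\begin{equation}\label{reilly}
\int_M\frac{(\Delta w)^2-|H|^2}{1+s}
=\int_MK_M\,\ell+\int_{\partial M}\kappa\,\ell,
\end{equation}
where $K_M$ is the Gauss curvature and $\kappa$ is the geodesic curvature of
$\partial M$. Approximating $\Delta w$ in $C^{\alpha/2}$ by smooth functions and
solving the Dirichlet problem, we may assume that $w$ is smooth.

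Let $J=(\Delta w)^2-|H|^2=2\det H$ and $X=(\Delta w)\nabla w-H\nabla w$.
Bochner's formula gives $\dv X=J-K_Ms$. Since $\nabla s=2H\nabla w$, the
Cayley-Hamilton identity $(\Delta w)H-H^2=(\det H)I$ gives $X\cdot\nabla s=Js$.
The function $\gamma(s)=s^{-1}\log(1+s)$ is smooth on $[0,\infty)$, and
$$
\dv(\gamma(s)X)=(s\gamma)'J-K_Ms\gamma=\frac{J}{1+s}-K_M\ell.
$$
Let $\nu$ be the outer unit normal and $e$ the unit tangent of $\partial M$.
There $\nabla w=(\partial_\nu w)\nu$, so
$X\cdot\nu=(\partial_\nu w)H(e,e)=\kappa s$. The divergence theorem now gives
\eqref{reilly}.

Take $w=v(t)-\psi$; the constants below do not depend on $t$. We have
$$
(\Delta w)^2=(\Delta v)^2\le C|\nabla u|^2(1+s),\qquad
|\nabla\ell|^2\le\frac{4|H|^2}{1+s},
$$
and $\int_M\ell\le\int_Ms\le C$ by \eqref{D}. Combining \eqref{reilly} with
Lemma \ref{lem:energy} and the trace inequality
$\int_{\partial M}\ell\le C\int_M(\ell+|\nabla\ell|)$, we obtain
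$$
\int_M|\nabla\ell|^2\le C+C\int_M|\nabla\ell|.
$$
By the inequalities of Young and Poincar\'e, $\ell$ is bounded in $W^{1,2}(M)$.
Trudinger's inequality \cite{Tr} states that $\int_Me^{cz^2}\le C$ whenever
$\|z\|_{W^{1,2}}\le1$, where $c,C>0$ depend only on $M$. Hence
$\int_M(1+s)^2=\int_Me^{2\ell}\le C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:finite}}]
Given $m$ distinct points of $S$, choose smooth functions $0\le\eta_j\le1$ with
disjoint supports such that $\eta_j=1$ near the $j$-th point. Let
$e_j(t)=\frac12\int_M\eta_j|\nabla u(t)|^2$. By \eqref{dE} and Lemmas
\ref{lem:energy} and \ref{lem:L4},
$$
|e_j'(t)|\le C+C\int_M|\partial_tu|^2,
$$
which is integrable on $(0,T)$ because $T<\infty$. So $e_j(t)$ has a limit as
$t\to T$. By \eqref{concentration}, this limit is at least $\eb_2$. Since
$\sum_je_j\le E_0$, we conclude that $m\,\eb_2\le E_0$.
\end{proof}

\end{document}
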